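\documentclass[reqno]{amsart}
\usepackage{amssymb,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\PD}{\mathcal P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bary}{\operatorname{bar}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\title[The Kwapie\'n--Sch\"utt inequality in the trace class]{On a problem of Naor and Schechtman concerning the Kwapie\'n--Sch\"utt inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

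\begin{document}
\begin{abstract}
Let $C_p$ be the Schatten ideal of compact operators on a separable Hilbert space. We show that the trace class $C_1$ satisfies the metric Kwapie\'n--Sch\"utt inequality with constant $8$, and that the same inequality with $p$th powers holds in $C_p$ for $0<p\le2$. This answers a question raised by Naor and Schechtman in 2015, together with its two linear versions. We also characterize the Orlicz functions for which the corresponding trace inequality holds. As an application, for $1\le p,q<\infty$ and $1\le r\le2$, the space $\ell_q(\ell_r)$ embeds coarsely or uniformly into $C_p$ if and only if $q/r\le\max\{1,p/2\}$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The Kwapie\'n--Sch\"utt inequality}
The space $\ell_2(\ell_1)$ is not isomorphic to a subspace of $L_1$. A quantitative reason is an inequality of Kwapie\'n and Sch\"utt \cite{KS}, which we state in the form given in \cite[Section 1.1]{NS}. If $Z=L_1$, there is a constant $K$ such that every array $(z_{jk})_{j,k\le n}$ in $Z$ satisfies
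\begin{equation}\label{eq:permutation}
 \frac1n\sum_{j=1}^n\E\Bigl\|\sum_{k=1}^n\varepsilon_kz_{jk}\Bigr\|_Z
 \le K\,\E\Bigl\|\sum_{j=1}^n\varepsilon_jz_{j\pi(j)}\Bigr\|_Z.
\end{equation}
Here the $\varepsilon_j$ are random signs and $\pi$ is a uniformly distributed permutation, all independent. Naor and Schechtman found a non-linear form of this inequality and posed the following problem \cite[Section 1.1]{NS}:
\begin{quote}\itshape
Does the trace class satisfy the metric Kwapie\'n--Sch\"utt inequality? Does it at least satisfy the linear one?
\end{quote}

Let $M_n(\F_2)$ be the additive group of $n\times n$ matrices over the field with two elements, with matrix units $e_{jk}$. Let $x$ be uniformly distributed on this group, and let $k_1,\ldots,k_n$ be uniformly distributed on $\{1,\ldots,n\}$, all independent. Put
\[
 \rho_j=\sum_ke_{jk},\qquad \kappa=\sum_je_{jk_j}.
\]
Adding $\rho_j$ changes the whole $j$th row, while adding $\kappa$ changes one entry in every row. A metric space $(X,d)$ is a \emph{KS space} if there is $C$ such that, for every even $n$ and every $f:M_n(\F_2)\to X$,
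\begin{equation}\label{eq:metric}
 \frac1n\sum_{j=1}^n\E\,d\bigl(f(x+\rho_j),f(x)\bigr)
 \le C\,\E\,d\bigl(f(x+\kappa),f(x)\bigr).
\end{equation}
The restriction to even $n$ is necessary \cite[Remark 1.6]{NS}. A Banach space is a \emph{linear KS space} if \eqref{eq:permutation} holds with $k_j$ in place of $\pi(j)$.

Naor and Schechtman proved that $L_1$ is a KS space, with best constant $2e^2/(e^2-1)$, and that $L_p$ satisfies the inequality with $p$th powers for $0<p\le2$ \cite[Theorems 1.7 and 2.1]{NS}. They use Schoenberg's theorem that $\norm{a-b}_{L_p}^{p/2}$ is a Hilbertian metric, followed by Fourier analysis. The square root of the trace norm is not Hilbertian, and they left open whether the trace class satisfies \eqref{eq:permutation}, whether it is a linear KS space, and whether it is a KS space. The two linear questions are closely related to the Rosenthal inequalities in noncommutative $L_1$ \cite{JP}, which concern sums of independent variables rather than arbitrary maps $f$. Metric Kwapie\'n--Sch\"utt inequalities in the reverse direction, with applications to Schatten classes, were recently obtained by Eskenazis and Gordin \cite{EG}.

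We write $C_p$ for the Schatten ideal, with $\norm{a}_p^p=\Tr\abs{a}^p$. All three questions have positive answers.

\begin{maintheorem}\label{thm:main}
Let $0<p\le2$ and let $n$ be even. Every map $f:M_n(\F_2)\to C_p$ satisfies
\[
 \frac1n\sum_{j=1}^n\E\norm{f(x+\rho_j)-f(x)}_p^p
 \le8\,\E\norm{f(x+\kappa)-f(x)}_p^p.
\]
In particular, $C_1$ is a KS space.
\end{maintheorem}

\begin{corollary}\label{cor:linear}
The trace class $C_1$ is a linear KS space, and \eqref{eq:permutation} holds for $Z=C_1$.
\end{corollary}

We prove a stronger inequality for the distribution of singular values, one scale at a time. To a matrix $a$ we attach a positive definite matrix $P_a$ of twice the size, so that the Riemannian distance $\delta$ satisfies
\begin{equation}\label{eq:distance}
 \delta(P_a,P_b)^2=\Tr\psi(\abs{a-b}),\qquad \psi(s)=8\arsinh^2(s/2).
\end{equation}
Theorem~\ref{thm:cone} gives the required inequality for $\delta^2$, and integration over the dilations of $\psi$ recovers $\norm{a-b}_p^p$. Fourier analysis is replaced by smoothing with iterated barycentres. This technique is due to Eskenazis, Mendel and Naor \cite{EMN}, who used it for metric cotype. Formula \eqref{eq:distance} is a computation on a unipotent orbit in a symmetric space, and the integration over dilations follows Schoenberg \cite{Schoenberg}. We claim no novelty for these separate ingredients.

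\subsection{Non-linear embeddings}
Naor and Schechtman deduced from \eqref{eq:metric} that $\ell_2(\ell_1)$ has no coarse or uniform embedding into $L_1$, and they discussed the same problem for $L_p$ \cite[Section 3]{NS}. For the Schatten ideals we obtain the following answer.

\begin{theorem}\label{thm:coarse}
Let $1\le p,q<\infty$ and $1\le r\le2$. The following are equivalent:
\begin{enumerate}
\item $\ell_q(\ell_r)$ embeds coarsely into $C_p$;
\item $\ell_q(\ell_r)$ embeds uniformly into $C_p$;
\item $q/r\le\max\{1,p/2\}$.
\end{enumerate}
In particular, $\ell_2(\ell_1)$ embeds coarsely into $C_p$ if and only if $p\ge4$.
\end{theorem}

The case $p\le2$ follows from Theorem~\ref{thm:main}. The case $p>2$ needs only known linear tools and is included to complete the statement. Theorem~\ref{thm:main} also extends the sharp distortion bound of \cite[Theorem 1.8]{NS} from $L_1$ to $C_1$.

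\begin{corollary}\label{cor:distortion}
Let $1\le r<q<\infty$. The least bi-Lipschitz distortion of an embedding of $\{0,1\}^{n\times n}\subset\ell_q^n(\ell_r^n)$ into $C_1$ is $n^{1/r-1/q}$, up to absolute constant factors.
\end{corollary}

These similarities between $C_1$ and $L_1$ do not come from an embedding, even one that preserves distances only on average; see Proposition~\ref{prop:average}.

Section~\ref{sec:prelim} contains the facts about positive matrices that we need, and Section~\ref{sec:cone} treats maps with values in the positive cone. Theorem~\ref{thm:main}, Corollary~\ref{cor:linear} and the Orlicz version are proved in Section~\ref{sec:main}. The embedding results are in Section~\ref{sec:embeddings}.

\section{Preliminaries}\label{sec:prelim}

Let $\PD_d$ be the cone of positive definite complex $d\times d$ matrices, with the metric
\[
 \delta(A,B)=\norm{\log(A^{-1/2}BA^{-1/2})}_2.
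\]
It is a complete space of non-positive curvature, and $\delta(u^*Au,u^*Bu)=\delta(A,B)$ for every invertible $u$; see \cite[Chapter 6]{Bhatia}.

A finitely valued random element $A$ of $\PD_d$ has a barycentre $\bary(A)$, the unique minimizer of $C\mapsto\E\,\delta(C,A)^2$. We use two of its properties \cite[Proposition 4.4 and Theorem 6.3]{Sturm}. For every $C\in\PD_d$,
\begin{equation}\label{eq:variance}
 \delta\bigl(C,\bary(A)\bigr)^2+\E\,\delta\bigl(\bary(A),A\bigr)^2\le\E\,\delta(C,A)^2.
\end{equation}
If $A$ and $B$ are defined on the same probability space, then
\begin{equation}\label{eq:contraction}
 \delta\bigl(\bary(A),\bary(B)\bigr)\le\E\,\delta(A,B).
\end{equation}

Throughout, $\Gamma$ is a finite-dimensional vector space over $\F_2$. The variable $x$ is uniformly distributed on $\Gamma$ and independent of all other random variables. A \emph{length} on $\Gamma$ is a function $\ell:\Gamma\to[0,\infty)$ with $\ell(0)=0$ and $\ell(v+w)\le\ell(v)+\ell(w)$. For $F:\Gamma\to\PD_d$ and $v\in\Gamma$, put
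\[
 \Delta_v(F)=\E_x\,\delta\bigl(F(x+v),F(x)\bigr)^2.
\]
The next lemma is Enflo's roundness argument \cite{Enflo}.

\begin{lemma}\label{lem:length}
For every $F:\Gamma\to\PD_d$, the function $v\mapsto\Delta_v(F)$ is a length.
\end{lemma}

\begin{proof}
Let $A_1,\ldots,A_4\in\PD_d$ and $A_5=A_1$. Let $B$ be the barycentre of $A_1$ and $A_3$ with equal weights. Adding the inequalities \eqref{eq:variance} for $C=A_2$ and $C=A_4$ gives
\[
 \sum_{i=1}^4\delta(A_i,B)^2\le\frac12\sum_{i=1}^4\delta(A_i,A_{i+1})^2.
\]
By the triangle inequality,
\[
 \delta(A_1,A_3)^2+\delta(A_2,A_4)^2\le2\sum_{i=1}^4\delta(A_i,B)^2\le\sum_{i=1}^4\delta(A_i,A_{i+1})^2.
\]
Apply this to the values of $F$ at $x$, $x+v$, $x+v+w$ and $x+w$. Since $w-v=v+w$ in $\Gamma$, averaging over $x$ gives $2\Delta_{v+w}(F)\le2\Delta_v(F)+2\Delta_w(F)$.
\end{proof}

For $a\in M_d(\mathbb C)$, define
\[
 u_a=\begin{pmatrix}I&a\\0&I\end{pmatrix},\qquad P_a=u_a^*u_a\in\PD_{2d}.
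\]

\begin{lemma}\label{lem:distance}
Formula \eqref{eq:distance} holds for all $a,b\in M_d(\mathbb C)$.
\end{lemma}

\begin{proof}
Since $u_a=u_{a-b}u_b$, we have $P_a=u_b^*P_{a-b}u_b$ and $P_b=u_b^*u_b$. Hence $\delta(P_a,P_b)=\delta(P_{a-b},I)$, and we may assume that $b=0$.

Let $a=U\Sigma V^*$ be a singular value decomposition. Conjugation by $U\oplus V$ shows that $P_a$ is unitarily equivalent to $P_\Sigma$. The latter is a direct sum of the matrices
\[
 \begin{pmatrix}1&s\\s&1+s^2\end{pmatrix},
\]
where $s$ runs through the singular values of $a$. Such a block has determinant $1$ and trace $2+s^2$. Its eigenvalues are therefore $e^{\pm\theta}$, where $2\cosh\theta=2+s^2$, that is, $\theta=2\arsinh(s/2)$. The block contributes $2\theta^2=\psi(s)$ to $\norm{\log P_a}_2^2$.
\end{proof}

\section{Maps into the cone of positive matrices}\label{sec:cone}

Let $\xi_1,\ldots,\xi_n$ be independent random elements of $\Gamma$, let $\xi_j'$ be an independent copy of $\xi_j$, and put $\xi=\xi_1+\cdots+\xi_n$. We first carry out the smoothing of \cite{EMN} for this sum.

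\begin{proposition}\label{prop:smoothing}
For every $F:\Gamma\to\PD_d$ there is $G:\Gamma\to\PD_d$ such that
\begin{equation}\label{eq:smoothing}
 \E\,\delta\bigl(F(x),G(x)\bigr)^2+\frac14\sum_{j=1}^n\E\,\Delta_{\xi_j+\xi_j'}(G)\le\E\,\Delta_\xi(F).
\end{equation}
\end{proposition}

\begin{proof}
Put $F_0=F$ and define successively
\[
 F_j(y)=\bary\bigl(F_{j-1}(y+\xi_j)\bigr)\qquad(y\in\Gamma,\ 1\le j\le n),
\]
where the barycentre is taken with respect to $\xi_j$. Set $G=F_n$. Write $\sigma_j=\xi_{j+1}+\cdots+\xi_n$, so that $\sigma_0=\xi$ and $\sigma_n=0$, and put
\[
 a_j=\E\,\delta\bigl(F(x),F_j(x+\sigma_j)\bigr)^2,\qquad
 b_j=\E\,\delta\bigl(F_j(x),F_{j-1}(x+\xi_j)\bigr)^2.
\]

Fix $j\ge1$ and condition on $x$ and $\sigma_j$. Apply \eqref{eq:variance} with $C=F(x)$ and $A=F_{j-1}(x+\sigma_j+\xi_j)$, whose barycentre is $F_j(x+\sigma_j)$. The variable $x+\sigma_j$ is uniformly distributed and independent of $\xi_j$. Taking expectations therefore gives $a_j+b_j\le a_{j-1}$. Summing over $j$, we obtain
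\begin{equation}\label{eq:telescope}
 \E\,\delta\bigl(F(x),G(x)\bigr)^2+\sum_{j=1}^nb_j\le a_0=\E\,\Delta_\xi(F).
\end{equation}

For fixed $y,v\in\Gamma$, inequality \eqref{eq:contraction} and Jensen's inequality give
\[
 \delta\bigl(F_j(y+v),F_j(y)\bigr)^2\le\E\,\delta\bigl(F_{j-1}(y+v+\xi_j),F_{j-1}(y+\xi_j)\bigr)^2.
\]
Averaging over $y$ yields $\Delta_v(F_j)\le\Delta_v(F_{j-1})$. Hence $\Delta_v(G)\le\Delta_v(F_{j-1})$ for all $v$ and $j$, and
\[
 \E\,\Delta_{\xi_j+\xi_j'}(G)
 \le\E\,\delta\bigl(F_{j-1}(x+\xi_j),F_{j-1}(x+\xi_j')\bigr)^2\le4b_j.
\]
The last step is the triangle inequality through $F_j(x)$. Together with \eqref{eq:telescope}, this proves \eqref{eq:smoothing}.
\end{proof}

We say that a random element $\eta$ of $\Gamma$ is \emph{dominated by} $(\xi_j)$ if
\begin{equation}\label{eq:dominated}
 \E\,\ell(\eta)\le\sum_{j=1}^n\E\,\ell(\xi_j+\xi_j')
 \qquad\text{for every length $\ell$ on $\Gamma$.}
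\end{equation}

\begin{theorem}\label{thm:cone}
If $\eta$ is dominated by $(\xi_j)$, then every $F:\Gamma\to\PD_d$ satisfies
\[
 \E\,\Delta_\eta(F)\le8\,\E\,\Delta_\xi(F).
\]
\end{theorem}

\begin{proof}
Take $G$ from Proposition~\ref{prop:smoothing}. Put $a=\E\,\delta(F(x),G(x))^2$ and $a_0=\E\,\Delta_\xi(F)$. By Lemma~\ref{lem:length}, we may use \eqref{eq:dominated} with $\ell(v)=\Delta_v(G)$. Then \eqref{eq:smoothing} gives $\E\,\Delta_\eta(G)\le4(a_0-a)$. Since $x+\eta$ is uniformly distributed, Minkowski's inequality yields
\[
 \bigl(\E\,\Delta_\eta(F)\bigr)^{1/2}
 \le2\sqrt a+\bigl(\E\,\Delta_\eta(G)\bigr)^{1/2}
 \le2\sqrt a+2\sqrt{a_0-a}\le\sqrt{8a_0}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:rows}
Let $n$ be even, $\Gamma=M_n(\F_2)$ and $\xi_j=e_{jk_j}$. If $J$ is uniformly distributed on $\{1,\ldots,n\}$, then $\rho_J$ is dominated by $(\xi_j)$.
\end{lemma}

\begin{proof}
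For every permutation $\pi$ of the columns,
\[
 \rho_j=\sum_{i=1}^{n/2}\bigl(e_{j\pi(2i-1)}+e_{j\pi(2i)}\bigr).
\]
Apply a length $\ell$ and average over $\pi$. Since $\ell(0)=0$ and $n\ge2$,
\[
 \ell(\rho_j)\le\frac1{2(n-1)}\sum_{k\ne l}\ell(e_{jk}+e_{jl})
 =\frac{n^2}{2(n-1)}\,\E\,\ell(\xi_j+\xi_j')\le n\,\E\,\ell(\xi_j+\xi_j').
\]
Divide by $n$ and sum over $j$.
\end{proof}

\section{The Kwapie\'n--Sch\"utt inequality in the trace class}\label{sec:main}

For $\lambda>0$, put
\begin{equation}\label{eq:Psi}
 \Psi_\lambda(s)=\lambda\int_\lambda^\infty\psi(s/u)\,du
 =\lambda s\int_0^{s/\lambda}\frac{\psi(v)}{v^2}\,dv.
\end{equation}

\begin{theorem}\label{thm:trace}
Suppose that $\eta$ is dominated by $(\xi_j)$. Let $\Phi$ be one of the functions $\psi$, $\Psi_\lambda$, or $s^p$ with $0<p\le2$. Then every $f:\Gamma\to M_d(\mathbb C)$ satisfies
\begin{equation}\label{eq:trace}
 \E\Tr\Phi\bigl(\abs{f(x+\eta)-f(x)}\bigr)\le8\,\E\Tr\Phi\bigl(\abs{f(x+\xi)-f(x)}\bigr).
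\end{equation}
For $\Phi(s)=s^p$, the inequality holds for every $f:\Gamma\to C_p$.
\end{theorem}

\begin{proof}
Fix $u>0$ and apply Theorem~\ref{thm:cone} to $F(y)=P_{f(y)/u}$. By Lemma~\ref{lem:distance}, we obtain \eqref{eq:trace} for $\Phi(s)=\psi(s/u)$.

Both sides of \eqref{eq:trace} are finite positive combinations of values of $\Phi$. The inequality is therefore preserved by integration against a positive measure in $u$ and by pointwise limits. This proves it for $\Psi_\lambda$. For $0<p<2$,
\[
 \int_0^\infty\psi(s/u)\,u^{p-1}\,du=s^p\int_0^\infty\psi(v)\,v^{-p-1}\,dv.
\]
The last integral is positive and finite, because $\psi(v)\sim2v^2$ at zero and $\psi(v)\sim8\log^2v$ at infinity. For $p=2$, use $u^2\psi(s/u)\to2s^2$ as $u\to\infty$.

Finally, a map $f:\Gamma\to C_p$ takes finitely many values, and finite matrices are dense in $C_p$. The last assertion follows by approximation.
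\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\xi_j=e_{jk_j}$ and $\eta=\rho_J$, so that $\xi=\kappa$. Apply Lemma~\ref{lem:rows} and Theorem~\ref{thm:trace} with $\Phi(s)=s^p$.
\end{proof}

The same argument compares an arbitrary random perturbation with independent noise.

\begin{corollary}
Let $\eta$ and $\xi$ be random elements of $\F_2^N$. Suppose that the coordinates of $\xi$ are independent and that
\[
 \mathbb P(\eta(i)=1)\le\mathbb P(\xi(i)=1)\le\tfrac12\qquad(1\le i\le N).
\]
Then, for $0<p\le2$ and every $f:\F_2^N\to C_p$,
\[
 \E\norm{f(x+\eta)-f(x)}_p^p\le8\,\E\norm{f(x+\xi)-f(x)}_p^p.
\]
\end{corollary}

\begin{proof}
Put $t_i=\mathbb P(\xi(i)=1)$ and $\xi_i=\xi(i)e_i$, where $(e_i)$ is the standard basis. Every length satisfies
\[
 \E\,\ell(\eta)\le\sum_it_i\ell(e_i)\le\sum_i2t_i(1-t_i)\ell(e_i)=\sum_i\E\,\ell(\xi_i+\xi_i').
\]
Thus Theorem~\ref{thm:trace} applies.
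\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
Fix an array $(z_{jk})$ in $C_1$, and let $L$ be the left-hand side of \eqref{eq:permutation}. For $T\subset\{1,\ldots,n\}^2$, put
\[
 N(T)=\E\Bigl\|\sum_{(j,k)\in T}\varepsilon_{jk}z_{jk}\Bigr\|_1.
\]
This set function is increasing and subadditive. Let $A$ be its mean over the graphs $\{(j,k_j):j\le n\}$, and let $B$ be its mean over the graphs of permutations.

For even $n$, Theorem~\ref{thm:main} applied to $f(x)=\sum_{j,k}(-1)^{x_{jk}}z_{jk}$ gives $L\le8A$. For odd $n$, add a zero row and a zero column. This multiplies $L$ by $n/(n+1)$. It does not increase $A$, since choosing the new column deletes a term. Hence $L\le16A$ for every $n$, and $C_1$ is a linear KS space.

It remains to bound $A$ by a multiple of $B$. The space $C_1$ has cotype $2$ \cite{TJ}. By Kahane's inequality there is thus an absolute constant $c$ with $(\sum_i\norm{y_i}_1^2)^{1/2}\le c\,\E\norm{\sum_i\varepsilon_iy_i}_1$. Apply this to the random sums over disjoint sets $S_1,\ldots,S_m$, use Cauchy--Schwarz, and take expectations. We get
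\begin{equation}\label{eq:cotype}
 m^{-1/2}\sum_{i=1}^mN(S_i)\le c\,N(S_1\cup\cdots\cup S_m).
\end{equation}

Call a set a matching if it has at most one point in each row and each column. Let $B_s$ be the mean of $N$ over matchings of size $s$, so that $B_0=0$ and $B_n=B$. For $1\le s\le n$, choose at random $m=\lfloor n/s\rfloor\ge n/(2s)$ disjoint subsets of size $s$ in the graph of a random permutation. Each is a uniformly distributed matching of size $s$, and \eqref{eq:cotype} gives
\[
 B_s\le c\sqrt{2s/n}\,B.
\]

Now let $T=\{(j,k_j):j\le n\}$. Number the points of $T$ in each column in a uniformly random order, and let $T_i$ consist of the points numbered $i$. Each $T_i$ is a matching, and its distribution is invariant under permutations of rows and of columns. Given its size, it is therefore uniformly distributed. Its size is the number of columns containing at least $i$ points of $T$, so
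\[
 \E\abs{T_i}\le n\binom ni n^{-i}\le\frac n{i!}.
\]
Subadditivity and Jensen's inequality give
\[
 A\le\sum_{i\ge1}\E B_{\abs{T_i}}\le c\sqrt2\Bigl(\sum_{i\ge1}\frac1{\sqrt{i!}}\Bigr)B.
\]
This proves \eqref{eq:permutation} for $Z=C_1$.
\end{proof}

For Orlicz functions, the matrix inequality holds whenever the scalar one does.

\begin{theorem}\label{thm:orlicz}
Let $M:[0,\infty)\to[0,\infty)$ be convex, with $M(0)=0$. The following are equivalent.
\begin{enumerate}
\item There is $C$ such that, for all even $n$, all $d$ and all $f:M_n(\F_2)\to M_d(\mathbb C)$,
\[
 \frac1n\sum_{j=1}^n\E\Tr M\bigl(\abs{f(x+\rho_j)-f(x)}\bigr)\le C\,\E\Tr M\bigl(\abs{f(x+\kappa)-f(x)}\bigr).
\]
\item The same assertion holds with $d=1$.
\item There is $K$ such that $M(\lambda s)\le K\lambda^2M(s)$ for all $s>0$ and $\lambda\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Assume (2), let $n=2m$, and take $f(x)=\frac s2\sum_k(-1)^{x_{1k}}$. Khintchine's inequality gives $\E\abs{\varepsilon_1+\cdots+\varepsilon_n}\ge\sqrt m$. By convexity, $M(s\sqrt m)\le2Cm\,M(s)$. Choosing $m=\lceil\lambda^2\rceil$ proves (3) with $K=4C$.

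Assume (3), and put
\[
 h(s)=\sup_{\lambda\ge1}\frac{M(\lambda s)}{\lambda^2s}\qquad(s>0).
\]
Then $M(s)\le sh(s)\le KM(s)$. The function $h$ is non-decreasing, because $M(s)/s$ is, and $h(s)/s=\sup_{u\ge s}M(u)/u^2$ is non-increasing. Consequently its least concave majorant lies between $h$ and $2h$, and has the form
\[
 \alpha+\beta s+\int_0^\infty\min\{s,\lambda\}\,d\nu(\lambda)
\]
with $\alpha,\beta\ge0$ and a positive measure $\nu$; see \cite[Section 5.4]{BL}.

The function $\psi(v)/v^2$ is positive and integrable, and it tends to $2$ at zero. By \eqref{eq:Psi}, $\Psi_\lambda(s)$ is equivalent to $s\min\{s,\lambda\}$ with absolute constants. Hence $M(s)$ is equivalent, with constants depending only on $K$, to
\[
 \alpha s+\beta s^2+\int_0^\infty\Psi_\lambda(s)\,d\nu(\lambda).
\]
Theorem~\ref{thm:trace} and Lemma~\ref{lem:rows} now give (1).
\end{proof}

\begin{remark}
The best constant in \eqref{eq:metric} for $C_1$ lies between $2e^2/(e^2-1)$ and $8$; we do not determine it. Naor and Schechtman also asked whether every linear KS Banach space is a KS space. That question is not settled here.
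\end{remark}

\section{On non-linear embeddings}\label{sec:embeddings}

\subsection{Mixed-norm spaces}
For $p>2$ we use the group $M_{m,n}(\F_2)$ of matrices with $m$ rows and $n$ columns. The elements $\rho_j$ and $\xi_j=e_{jk_j}$, $1\le j\le m$, and $\kappa=\sum_j\xi_j$ are defined as before. For a random matrix $Y$, write $\norm{Y}_{(p)}=(\E\norm{Y}_p^p)^{1/p}$. These are noncommutative $L_p$-norms and form a complex interpolation scale. For $2\le p<\infty$, Ricard and Xu \cite{RX} proved that every conditional expectation $\mathcal E$ on the underlying probability space satisfies
\begin{equation}\label{eq:RX}
 \norm{Y}_{(p)}^2\le\norm{\mathcal EY}_{(p)}^2+(p-1)\norm{Y-\mathcal EY}_{(p)}^2.
\end{equation}
The combination of interpolation and uniform smoothness below follows Naor's treatment of non-linear spectral gaps \cite{Naor}.

\begin{lemma}\label{lem:large-p}
Let $2<p<\infty$, let $n$ be even, and let $m\ge n^{p/2}$. Every $f:M_{m,n}(\F_2)\to C_p$ satisfies
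\[
 \Bigl(\frac1m\sum_{j=1}^m\norm{f(x+\rho_j)-f(x)}_{(p)}^p\Bigr)^{1/p}
 \le2(p+1)\norm{f(x+\kappa)-f(x)}_{(p)}.
\]
\end{lemma}

\begin{proof}
We may assume that the values of $f$ are finite matrices. Put $Y=f(x+\kappa)-f(x)$ and $\omega=\norm{Y}_{(p)}$. Let $T_jh(y)=\E h(y+\xi_j)$, and define $f_0=f$ and $f_j=T_jf_{j-1}$. Jensen's inequality gives $\norm{f_m-f}_{(p)}\le\omega$.

Let $\mathcal E_j$ denote conditioning on $x,\xi_{j+1},\ldots,\xi_m$. The martingale difference $D_j=\mathcal E_{j-1}Y-\mathcal E_jY$ has the same distribution as $f_{j-1}(x+\xi_j)-f_j(x)$. The map sending a random matrix to its sequence of differences has norm at most $1$ from $L_2$ to $\ell_2(L_2)$, and at most $2$ from $L_\infty$ to $\ell_\infty(L_\infty)$. By interpolation,
\begin{equation}\label{eq:differences}
 \Bigl(\sum_j\norm{D_j}_{(p)}^p\Bigr)^{1/p}\le2\omega.
\end{equation}

Fix $j$. The operator $h\mapsto\frac12T_j(h-h(\cdot+\rho_j))$ is contractive on $L_\infty$. Consider a Walsh function involving exactly $a$ variables from the $j$th row. The operator annihilates it if $a$ is even, and multiplies it by $1-2a/n$ if $a$ is odd. Since $n$ is even, the norm on $L_2$ is at most $1-2/n$, and the norm on $L_p$ is at most $(1-2/n)^{2/p}$.

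Take $h=f_{j-1}(\cdot+\rho_j)-f_{j-1}$. Then $h(\cdot+\rho_j)=-h$, so
\[
 \norm{T_jh}_{(p)}\le(1-2/n)^{2/p}\norm{h}_{(p)},\qquad
 \norm{h(x+\xi_j)-T_jh(x)}_{(p)}\le2\norm{D_j}_{(p)}.
\]
Apply \eqref{eq:RX} to $h(x+\xi_j)$, conditioning on $x$. Since $1-(1-2/n)^{4/p}\ge4/(pn)$, we obtain $\norm{h}_{(p)}\le p\sqrt n\norm{D_j}_{(p)}$. The operators $T_i$ are contractive and commute with translations. Hence
\[
 \norm{f(x+\rho_j)-f(x)}_{(p)}\le2\omega+\norm{f_m(x+\rho_j)-f_m(x)}_{(p)}
 \le2\omega+p\sqrt n\norm{D_j}_{(p)}.
\]
The result follows from \eqref{eq:differences} and $\sqrt n\le m^{1/p}$.
\end{proof}

For a map $f$ between normed spaces, put
\[
 \alpha(t)=\inf_{\norm{a-b}\ge t}\norm{f(a)-f(b)},\qquad
 \beta(t)=\sup_{\norm{a-b}\le t}\norm{f(a)-f(b)}.
\]
The map is a coarse embedding if $\beta$ is finite and $\alpha(t)\to\infty$ as $t\to\infty$. It is a uniform embedding if $\alpha(t)>0$ for $t>0$ and $\beta(t)\to0$ as $t\to0$.

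\begin{proof}[Proof of Theorem~\ref{thm:coarse}]
Put $s=\max\{p,2\}$. Suppose first that (3) holds, so that $\theta=q/s\le r/2$. By Schoenberg's theorem \cite{Schoenberg}, there is $\varphi:\ell_r\to\ell_2$ with $\varphi(0)=0$ and $\norm{\varphi(a)-\varphi(b)}_2=\norm{a-b}_r^\theta$. Applying $\varphi$ in each coordinate gives a map $f:\ell_q(\ell_r)\to\ell_s(\ell_2)$ with $\norm{f(a)-f(b)}=\norm{a-b}^\theta$. If $p\le2$, the space $\ell_s(\ell_2)$ is isometric to a single row of $C_p$. If $p>2$, it is isometric to a sum of rows with disjoint column supports. This proves (1) and (2).

Suppose that (3) fails, and let $f:\ell_q(\ell_r)\to C_p$ be any map. We argue as in \cite[Section 3]{NS}. For even $n$, put $m=\lceil n^{s/2}\rceil$. Then $R_n=n^{1/r}m^{-1/q}\to\infty$. Identify $M_{m,n}(\F_2)$ with the zero-one matrices in $\ell_q^m(\ell_r^n)$. Adding $\rho_j$ moves a point by $n^{1/r}$, and adding $\kappa$ moves it by $m^{1/q}$. Apply Theorem~\ref{thm:main} if $p\le2$, or Lemma~\ref{lem:large-p} if $p>2$, to $y\mapsto f(tm^{-1/q}y)$. We obtain
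\begin{equation}\label{eq:moduli}
 \alpha(tR_n)\le K_p\,\beta(t)\qquad(t>0),
\end{equation}
where $K_p$ depends only on $p$. The choice $t=1$ excludes a coarse embedding, and $t=1/R_n$ excludes a uniform embedding.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:distortion}]
For even $n$, Theorem~\ref{thm:main} and the two distances just computed, with $m=n$, show that the distortion is at least $n^{1/r-1/q}/8$. For odd $n\ge3$, restrict to matrices of size $n-1$. The upper bound holds for embeddings into $L_1$ by \cite[Theorem 1.8]{NS}. Every finite subset of $L_1$ embeds isometrically into $\ell_1$, which is the diagonal of $C_1$.
\end{proof}

\subsection{Comparison with \texorpdfstring{$L_1$}{L1}}
It is known that $C_1$ has no bi-Lipschitz embedding into $L_1$; see \cite{Pisier78} and the discussion in \cite{NPS}. The comparison of independent coefficients with products of independent coefficients, which underlies that result, also excludes embeddings with bounded average distortion in the sense of \cite{Naor,Rabinovich}.

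\begin{proposition}\label{prop:average}
Let $1\le p\le2$, and let $\gamma,\gamma'$ be independent standard real Gaussian $n\times n$ matrices. Suppose that $f:(M_n(\mathbb R),\norm{\cdot}_p)\to L_1(0,1)$ is $D$-Lipschitz and
\[
 \E\norm{f(\gamma)-f(\gamma')}_{L_1}\ge\E\norm{\gamma-\gamma'}_p.
\]
Then $D\ge\frac25n^{1/p-1/2}$. Such a map exists with $D=n^{1/p-1/2}$.
\end{proposition}

\begin{proof}
Let $u,v$ be independent standard Gaussian vectors in $\mathbb R^n$, independent of $\gamma$. For every real matrix $a$, a singular value decomposition and Jensen's inequality give
\[
 \E\abs{\langle au,v\rangle}=\sqrt{2/\pi}\;\E\abs{au}\ge\frac2\pi\norm{a}_2.
\]
For a real Lipschitz function $\phi$ on $M_n(\mathbb R)$, the Gaussian $L_1$-Poincar\'e inequality \cite{Pisier86} therefore yields
\[
 \E\abs{\phi(\gamma)-\phi(\gamma')}\le\sqrt{\pi/2}\;\E\norm{\nabla\phi(\gamma)}_2
 \le(\pi/2)^{3/2}\,\E\abs{\partial_{vu^{\mathsf t}}\phi(\gamma)}.
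\]
If $f$ takes values in a finite-dimensional $\ell_1$-space, it is differentiable almost everywhere, and we may sum this inequality over its coordinates. Since $\E\norm{vu^{\mathsf t}}_p=\E\abs u\abs v\le n$,
\[
 \E\norm{f(\gamma)-f(\gamma')}_{L_1}\le(\pi/2)^{3/2}nD.
\]
The same bound for general $f$ follows by composing with dyadic conditional expectations and using monotone convergence.

On the other hand, $\E\Tr\abs\gamma^2=n^2$ and $\E\Tr\abs\gamma^4=n^2(2n+1)\le3n^3$. H\"older's inequality gives $\E\norm\gamma_1\ge n^{3/2}/\sqrt3$. Hence
\[
 \E\norm{\gamma-\gamma'}_p\ge\sqrt2\,n^{1/p-1}\,\E\norm\gamma_1\ge\sqrt{2/3}\;n^{1/p+1/2}.
\]
Comparing the two estimates gives the lower bound for $D$. For the last assertion, use $\norm a_2\le\norm a_p\le n^{1/p-1/2}\norm a_2$ and an isometric embedding of Hilbert space into $L_1$.
\end{proof}

\end{document}
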